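\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=3.8cm,bottom=3.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Self-Duality of Graph Curve Matroids]{A Short Proof of Self-Duality for\\ Graph Curve Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Geiger, K\"uhn, and Vlad: for connected trivalent graphs, the graph curve matroid is identically self-dual exactly when there is no bridge. A strongly connected orientation supplies one basis, and a single count shows that the complement of every basis is a basis. The method also determines all graphs, trivalent or not, whose graph curve matroid is identically self-dual.
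\end{abstract}

\maketitle

\section{Introduction}

A graph curve \cite{BE91} is a union of projective lines that meet according to the edges of a trivalent graph $G$. Geiger, Hashimoto, Sturmfels, and Vlad \cite{GHSV} studied the matroid of a generic hyperplane section of such a curve in its canonical embedding. Geiger, K\"uhn, and Vlad \cite{GKV} identified it with a matroid $M_G$ on the vertices of $G$, the \emph{graph curve matroid}, whose definition makes sense for every graph. A matroid is \emph{identically self-dual} (ISD) if its set of bases is closed under taking complements. The subject of this paper is the following result, which is \cite[Theorem~4.5]{GKV}.

\begin{customthm}{\ref{thm:self-duality}}
A connected trivalent graph $G$ is $2$-edge-connected if and only if the matroid $M_G$ is ISD.
\end{customthm}

We know of two earlier proofs of self-duality. The first realizes $M_G$ on the graph curve and applies the Riemann--Roch Theorem for singular curves; see \cite[Theorem~5.5]{GHSV} and \cite[Theorem~2.15]{GKV}. The second \cite[Sections~3 and~4]{GKV} is combinatorial. It describes the cyclic and acyclic circuits, finds the rank by case analyses of the effect of adding a vertex, and shows that a basis and its complement induce forests with equally many components. It then enlarges a hypothetical dependent subset of the complement to a union of components, from which it extracts a dependent subset of the basis.

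We keep the outline of the second proof: first compute the rank, then show that the complement of a basis is independent. Each step now takes a few lines. For the first, we orient $G$ so that it is strongly connected and take the vertices of in-degree~$2$. For the second, given a set $A$ that avoids a basis $B$, we add up the obvious bounds on the number of elements of $B$ in each component of $G-A$. The sum is exactly the inequality that independence demands of $A$. No description of the circuits is needed, and everything beyond the definition of $M_G$ and the rank function of a bond matroid is proved here.

Some ingredients are not new. The first formula in Lemma~\ref{lem:formula} is \cite[Lemma~3.2]{GKV}, and Lemma~\ref{lem:robbins} is Robbins' theorem \cite{Rob39} with its usual proof. The count in Lemma~\ref{lem:independent} is the easy direction of a theorem of Frank and Gy\'arf\'as \cite{FG78} on strongly connected orientations with bounded in-degrees. Such orientations also describe the stable multidegrees of degree $g-1$ on a nodal curve of genus $g$, where reversing all edges corresponds to taking the residual line bundle; see \cite[Section~4]{Chr} and the references there. Related matroids, whose ground sets split into bases, occur in the study of dijoins \cite{ACZ}.

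Section~\ref{sec:matroids} fixes the definitions, and Section~\ref{sec:self-duality} proves the theorem. Section~\ref{sec:further} is not needed for the proof. It describes all bases by orientations and answers the question, raised in \cite{GKV}, of which non-trivalent graphs have an ISD matroid.

\section{Matroids and Graphs}\label{sec:matroids}

Graphs are finite and may have loops and parallel edges; a loop adds $2$ to the degree of its vertex. A graph is \emph{trivalent} if all degrees are $3$, and \emph{$2$-edge-connected} if it is connected and has no bridge. For a graph $G=(V,E)$ and $A\subseteq V$, we write
\begin{itemize}
\item $\delta(A)$ for the set of edges with at least one end in $A$,
\item $d(A)$ for the number of edges between $A$ and $V-A$,
\item $\omega(A)$ for the number of components of the induced subgraph $G[A]$, with $\omega(\emptyset)=0$.
\end{itemize}
Let $r^*$ be the rank function of the bond matroid of $G$. Thus, for $Y\subseteq E$, the rank $r^*(Y)$ is $|Y|$ minus the increase in the number of components caused by deleting $Y$. We set
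\[
f(A):=r^*(\delta(A))-1 .
\]
Since $r^*$ is increasing, so is $f$.

\begin{definition}[{\cite[Definition~2.2]{GKV}}]
The circuits of the \emph{graph curve matroid} $M_G$ are the minimal non-empty sets $A\subseteq V$ with $f(A)<|A|$. In other words, $I\subseteq V$ is independent if and only if
\[
|A|\leq f(A)\qquad\text{for all }\ \emptyset\neq A\subseteq I .
\]
\end{definition}

This is the standard construction of a matroid from an increasing, submodular, integer-valued function \cite[Proposition~11.1.1]{Oxl11}.

\begin{lemma}\label{lem:formula}
If $G$ is connected and $A\subseteq V$, then
\begin{equation}\label{eq:general}
f(A)=|\delta(A)|-|A|-\omega(V-A).
\end{equation}
If $G$ is also trivalent, then
\begin{equation}\label{eq:trivalent}
f(A)=\frac{|A|+d(A)}{2}-\omega(V-A).
\end{equation}
\end{lemma}

\begin{proof}
Deleting $\delta(A)$ leaves $|A|+\omega(V-A)$ components, which gives \eqref{eq:general}. In the trivalent case, the edges in $\delta(A)$ have $3|A|$ ends in $A$ and $d(A)$ ends outside $A$. Hence $2|\delta(A)|=3|A|+d(A)$, and \eqref{eq:trivalent} follows.
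\end{proof}

An orientation is \emph{strong} if every vertex can reach every other by a directed path. Equivalently, some edge leaves each non-empty proper subset of the vertices.

\begin{lemma}[Robbins]\label{lem:robbins}
Every $2$-edge-connected graph $G$ has a strong orientation.
\end{lemma}

\begin{proof}
We grow a strongly oriented subgraph $H$, starting from a single vertex. While $H\neq G$, some edge $e$ not in $H$ has an end $u$ in $H$. As $e$ is not a bridge, it lies on a cycle. Follow this cycle from $u$ along $e$ until it next meets a vertex of $H$. Add this \emph{ear} to $H$, directed from one end to the other. The larger subgraph is again strongly oriented.
\end{proof}

\section{Self-Duality}\label{sec:self-duality}

We first produce a large independent set.

\begin{lemma}\label{lem:independent}
In a strong orientation of a graph $G$, the vertices of in-degree at least $2$ form an independent set of $M_G$.
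\end{lemma}

\begin{proof}
Let $A$ be a non-empty set of such vertices. At least $2|A|$ edges have their head in $A$. In addition, each component of $G[V-A]$ is entered by an edge, whose tail must lie in $A$. So $|\delta(A)|\geq 2|A|+\omega(V-A)$, and \eqref{eq:general} gives $f(A)\geq|A|$.
\end{proof}

\begin{theorem}\label{thm:self-duality}
A connected trivalent graph $G$ is $2$-edge-connected if and only if the matroid $M_G$ is ISD.
\end{theorem}

\begin{proof}
Let $n=|V|$, and assume that $G$ is $2$-edge-connected. Every independent set $I$ satisfies
\begin{equation}\label{eq:bound}
|I\cap X|\leq f(X)\qquad\text{for all }\ \emptyset\neq X\subseteq V .
\end{equation}
Indeed, if $I$ meets $X$, then $|I\cap X|\leq f(I\cap X)\leq f(X)$. Otherwise we only need $r^*(\delta(X))\geq 1$, which holds because $\delta(X)$ contains an edge that is not a bridge.

\smallskip
\emph{The rank is $n/2$.} It is at most $f(V)=n/2$ by \eqref{eq:bound} and \eqref{eq:trivalent}. In a strong orientation, the in-degrees are $1$ or $2$ and add up to $|E|=3n/2$. So exactly $n/2$ vertices have in-degree $2$, and they are independent by Lemma~\ref{lem:independent}.

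\smallskip
\emph{The complement of a basis $B$ is a basis.} Let $\emptyset\neq A\subseteq V-B$, and let $X_1,\dots,X_k$ be the vertex sets of the components of $G[V-A]$. These sets cover $B$, and $\sum_i d(X_i)=d(A)$. Also $\omega(V-X_i)\geq1$, since $A\neq\emptyset$. By \eqref{eq:bound} and \eqref{eq:trivalent},
\begin{align*}
\frac n2=\sum_{i=1}^k|B\cap X_i|
&\leq\sum_{i=1}^k\left(\frac{|X_i|+d(X_i)}{2}-1\right)\\
&=\frac{n-|A|+d(A)}{2}-k
=\frac n2-|A|+f(A).
\end{align*}
Thus $|A|\leq f(A)$. So $V-B$ is independent, and it is a basis because it has $n/2$ elements.

\smallskip
Conversely, suppose that $G$ has a bridge, and let $X$ be the vertex set of one of its sides. Then $d(X)=\omega(V-X)=1$, so $f(X)=(|X|-1)/2$. As $f$ is increasing, every independent set contains fewer than half of the vertices of $X$. Hence a set and its complement cannot both be bases, and $M_G$ is not ISD.
\end{proof}

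\begin{example}
Orient $K_4$ by $1\to2\to3\to4\to1$, $1\to3$, and $2\to4$. The vertices of in-degree $2$ form the basis $\{3,4\}$. Reversing all edges gives the complementary basis $\{1,2\}$.
\end{example}

\section{Bases and Non-Trivalent Graphs}\label{sec:further}

The example is typical: by the next proposition, complementing a basis always amounts to reversing an orientation. The proposition can also be deduced from \cite{FG78}. We derive it from Hall's theorem \cite{Hal35}, which says that a finite family of sets has distinct representatives if, for every $k$, the union of any $k$ members has at least $k$ elements.

\begin{proposition}
Let $G$ be trivalent and $2$-edge-connected. The bases of $M_G$ are precisely the sets of vertices of in-degree $2$ in the strong orientations of $G$.
\end{proposition}

\begin{proof}
We have seen that each such set is a basis. Conversely, let $B$ be a basis. Form the family that contains $\delta(\{v\})$ twice for $v\in B$ and once for $v\notin B$. By \eqref{eq:bound} and \eqref{eq:general}, every non-empty $X\subseteq V$ satisfies
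\begin{equation}\label{eq:hall}
|\delta(X)|-|X|-|B\cap X|\geq\omega(V-X)\geq 0 .
\end{equation}
So the family has distinct representatives. It has $|V|+|B|=|E|$ members, so every edge is used exactly once. Direct each edge towards the vertex whose set it represents. The in-degree is then $2$ on $B$ and $1$ elsewhere. The left side of \eqref{eq:hall} counts the edges leaving $X$, and it is positive for $X\neq V$. Hence the orientation is strong.
\end{proof}

Finally, we drop all assumptions on the graph.

\begin{theorem}
For an arbitrary graph $G$, the matroid $M_G$ is ISD if and only if deleting all bridges of $G$ leaves a trivalent graph.
\end{theorem}

\begin{proof}
Bridges are loops of the bond matroid, so deleting them does not change $f$. Since $r^*$ is additive over components, $M_G$ is the direct sum of the graph curve matroids of the remaining components. A direct sum is ISD exactly when all its summands are. We may therefore assume that $G$ is $2$-edge-connected, possibly with only one vertex. By Theorem~\ref{thm:self-duality}, it remains to show that $G$ is trivalent if $M_G$ is ISD.

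In that case every vertex $v$ lies in a basis, so $|\delta(\{v\})|\geq 2+\omega(V-\{v\})$ by \eqref{eq:general}. Thus $v$ meets at least three edges, or it is the only vertex and carries at least two loops. So all degrees are at least $3$. Given a strong orientation, the vertices of in-degree at least $2$ and those of out-degree at least $2$ then form two sets covering $V$. Both are independent, by Lemma~\ref{lem:independent} applied to the orientation and to its reverse. An ISD matroid on $V$ has rank $|V|/2$, so the two sets are disjoint.

Suppose that some vertex $v$ has degree at least $4$. Start the construction in Lemma~\ref{lem:robbins} at $v$, so that the first ear is a directed cycle through $v$. Begin the second ear at $v$ and direct it away from $v$. If it does not end at $v$, then $v$ still has an unused edge; begin the third ear with that edge and direct it towards $v$. Now complete the construction. In the resulting strong orientation, $v$ lies in both sets, a contradiction.
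\end{proof}

\end{document}
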